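# Asymptotically exact long-time dynamics of the infinite-range dissipative transverse-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of the infinite-range dissipative transverse-field Ising model is known exactly, but the time needed to reach it has only been estimated, at exponential accuracy. We extend the solution to the long-time dynamics in both solvable cases: inhomogeneous transverse fields with local decay, and uniform fields with local and collective decay. Throughout the bistable region we determine the slow eigenmode and prove a closed formula for the dissipative gap, including its prefactor. The exponent establishes a conjecture of Noachtar and Clerk for this model. For uniform fields we also obtain the gap, with its amplitude, on the spinodal lines ($N^{-1/3}$) and at the critical points ($N^{-1/2}$). The proofs apply to the full $4^N$-dimensional Liouvillian.

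*Introduction.* Dissipative transverse-field Ising (DTI) models describe driven, decaying two-level systems with Ising interactions, and are a standard setting for the bistability of Rydberg gases [1]. For infinite-range interactions, Roberts and Clerk [2] found the exact steady state using hidden time-reversal symmetry [3]. Their solution defines a potential $f(m)$ whose global minimum selects the stationary phase.

A bistable sample can remain in the other phase for a very long time, and the stationary solution does not say how long. The Liouvillian is not self-adjoint, so the usual variational bounds on its gap are unavailable. In this Letter, we show that its slowest decay rate is asymptotically an explicit multiple of that of a classical birth–death chain built from the exact solution. We then evaluate this rate. Complete proofs are in the Supplementary Information.

*Dissipative transverse-field Ising model.* With $S_j^\mu=\sigma_j^\mu/2$, $S_z=\sum_jS^z_j$ and $S_-=\sum_j\sigma_j^-$, the model is

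$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_j\mathcal D[\sigma_j^-]\rho+\Gamma\,\mathcal D[S_-]\rho,\qquad H=JS_z^2+h^zS_z+\sum_jh_j^xS_j^x, \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. We fix $\gamma>0$, $h^z$, $\bar J=NJ$ and $\bar\Gamma=N\Gamma$, with $\bar J,\bar\Gamma$ not both zero. We treat both cases solved in Ref. [2]:

- **(I)** $\Gamma=0$, with inhomogeneous transverse fields.
- **(II)** $\Gamma\ge0$, with uniform transverse fields.

The numbers $g_j=h_j^x/\sqrt2$ lie in a fixed interval $[g_-,g_+]\subset(0,\infty)$, which is a single point in case II. Their empirical distribution is assumed to converge as $N\to\infty$, and $\langle\cdot\rangle_g$ denotes the average over it. Constants $c,C>0$ are independent of $N$ and of the initial state.

Let $J_{\rm eff}=J+i\Gamma/2$ and $h^z_{\rm eff}=h^z-i(\gamma+\Gamma)/2$. The steady state is [2]

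$$
\rho_{\rm SS}=\Phi\Phi^\dagger,\qquad \Phi\propto\Big(1-\sum_j\frac{2J_{\rm eff}}{h_j^x}\sigma_j^-\Big)^{h^z_{\rm eff}/J_{\rm eff}}. \tag{2}
$$

Let $p_M$ be the squared Hilbert–Schmidt norm of the degree-$M$ part of $\Phi$. Define

$$
w(m)=h^z_{\rm eff}-NJ_{\rm eff}\,m,\quad b=|w|^2,\quad q=\frac{\theta}{\theta+g^2},\quad \Sigma=\langle q(1-q)\rangle_g,
$$

where $\theta(m)>0$ solves $\langle q\rangle_g=m$. To exponential accuracy $p_M\propto e^{-Nf_N(M/N)}$, with

$$
f_N(m)=m\log\theta-\langle\log(1+\theta/g^2)\rangle_g-\int_0^m\log b. \tag{3}
$$

For uniform fields, $f=\lim f_N$ is the potential of Ref. [2], up to a constant.

We are interested in the dissipative gap $\Gamma_{\rm diss}$, the smallest decay rate among the nonzero eigenvalues of $\mathcal L$. The closest earlier work is by Noachtar and Clerk [4]. They conjectured that, in systems with hidden time-reversal symmetry, the barrier of such a potential gives the exponent of $\Gamma_{\rm diss}$ near a first-order transition, and they tested this numerically for the DTI model. Instanton methods give exponents analytically for Kerr resonators [5] and numerically for spin ensembles [6]. A prefactor has been calculated for a two-photon-driven resonator by applying Kramers' theory to its complex-$P$ equation [7]. We know of no earlier proof of the exponent for Eq. (1), and no earlier formula for its prefactor.

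*Long-time solution.* We write $\rho(t)=X(t)\Phi^\dagger$. Then $\dot X=\mathcal GX$ exactly, where

$$
\mathcal GX=-i(HX-X\tilde H)+\sum_k\Big(L_kXL_k^\dagger-\tfrac12L_k^\dagger L_kX-\tfrac12XL_kL_k^\dagger\Big). \tag{4}
$$

Here $L_k\in\{\sqrt\gamma\sigma_j^-,\sqrt\Gamma S_-\}$, and $\tilde H$ is $H$ with $h^z\to-h^z$. This is the no-jump generator of the system cascaded into its coherent absorber [3,4,8]. It resembles the classical Kramers equation, since the damping does not act directly on the slow variables. We control it by Villani's hypocoercivity method [9]. Related methods for Lindbladians appear in Refs. [10,11].

The slow variable is the degree $M$. Consider the reversible chain on $\{0,\dots,N\}$ with stationary law $p_M$ and Dirichlet form

$$
\mathcal E(\chi)=\sum_{M<N}\omega_M|\partial\chi(M)|^2,\qquad \omega_M=(N-M)\,b_M\,p_M, \tag{5}
$$

where $\partial\chi(M)=\chi(M+1)-\chi(M)$ and $b_M=b(M/N)$. Denote its eigenvalues by $0<\nu_1\le\nu_2\le\cdots$. For every $N$ and every initial state,

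$$
\|\rho(t)-\rho_{\rm SS}\|_1\le \exp[\,CN-c\min(\nu_1,1)\,t\,]. \tag{6}
$$

If the only stationary point of $f$ is a nondegenerate minimum, then $\nu_1\ge c$ and the gap stays open.

In the remaining regimes we consider, relaxation is limited by a point $m_*$ with $f'(m_*)=0$ and $f''(m_*)\le0$. Evaluating everything at $m_*$ and $N=\infty$, set

$$
g_e=g-\frac{i\bar\Gamma w(1-q)}{g},\qquad K(s)=s+\gamma+\bar\Gamma m_*+\frac{|g_e|^2}{s+\gamma},\qquad \Lambda_s=\frac1{sK(s)+b+g^2}.
$$

Let $\mu$ be the unique nonnegative root of

$$
b'(m_*)\,\langle(1-q)\Lambda_\mu\rangle_g=1. \tag{7}
$$

Physically, $\mu$ is the growth rate of the mean-field flow at this fixed point. In both of the regimes below, we prove that

$$
\frac{\Gamma_{\rm diss}}{\nu_1}\to\zeta=\frac{\kappa\,\Sigma}{1-m_*},\qquad \kappa=\frac{\langle(1-q)\Lambda_\mu\rangle_g}{\langle q(1-q)K(\mu)\Lambda_\mu\rangle_g}. \tag{8}
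$$

For uniform fields, $\zeta=1/K(\mu)$.

*First-order transitions and the large-$N$ limit.* Suppose $f$ has exactly three stationary points $m_-<m_*<m_+$, all nondegenerate. The wells need not have equal depth. Let $\Delta_\pm$ be the two barrier heights of $f_N$, so that sample-to-sample fluctuations are retained. Our main result is

$$
\boxed{\;\Gamma_{\rm diss}=[1+o(1)]\,\frac{\mu}{2\pi}\sum_\pm\left|\frac{(b\,\Sigma f'')(m_\pm)}{(b\,\Sigma f'')(m_*)}\right|^{1/2}e^{-N\Delta_\pm}.\;} \tag{9}
$$

This has the form of the classical Kramers–Langer law [12]. Its logarithm gives the barrier law conjectured in Ref. [4], here for the entire bistable region and also with disorder.

The eigenvalue $-\Gamma_{\rm diss}$ is real and simple, and all other nonzero eigenvalues have real part at most $-c$. For large $N$, in trace norm,

$$
\rho(t)=\big(\Phi+\mathcal A\,e^{-\Gamma_{\rm diss}t}X_1\big)\Phi^\dagger+O(e^{CN-ct}), \tag{10}
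$$

where the amplitude $\mathcal A$ is linear in $\rho(0)$. To describe $X_1$, split $\Phi=\Phi_-+\Phi_+$ at degree $Nm_*$ and set $P_\pm=\|\Phi_\pm\|_{\rm HS}^2$. In Hilbert–Schmidt norm,

$$
X_1=\sqrt{P_+/P_-}\;\Phi_--\sqrt{P_-/P_+}\;\Phi_++O\big(\Gamma_{\rm diss}^{1/2}\big). \tag{11}
$$

Equation (10) describes the state at all times beyond $O(N)$. The solution (2) is its $t\to\infty$ limit.

*Critical slowing down.* For uniform fields, $f'=0$ is the cubic equation $g^2m=(1-m)b(m)$. The only cases left are a double root (a spinodal line, $n=3$) and a triple root (a critical point, $n=4$). There,

$$
\Gamma_{\rm diss}=[1+o(1)]\;\epsilon_n\,\frac{g^2m_*}{K(0)}\,|f^{(n)}(m_*)|^{2/n}\,N^{2/n-1}, \tag{12}
$$

where $\epsilon_n>0$ is the ground-state energy of $-\partial_x^2+U'^2/4+U''/2$ with $U=x^n/n!$. The critical exponent $1/2$ is the one expected from the model-A description of Ref. [1]. Equation (12) proves it and fixes the amplitude.

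*Summary & Outlook.* We have extended the exact solution of the infinite-range DTI model from its steady state to its slowest relaxation. The limits are taken at fixed $\gamma$, so they do not cover the spin-blockade regime $\gamma\lesssim|J|$. The conjecture of Ref. [4] also concerns other models, which we have not treated. Since the transformation (4) relies only on hidden time-reversal symmetry, it offers a starting point for those as well.

---

# Supplementary Information

Unlabeled norms and inner products of spin operators are Hilbert–Schmidt, antilinear in the first argument. We write $\asymp$ for equality up to $N$-independent factors.

## I. Equation of motion

### A. Similarity transformation

The detailed balance conditions solved in Ref. [2] are

$$
[L_k,\Phi]=0,\qquad \Big(H-\tfrac i2\sum_kL_k^\dagger L_k\Big)\Phi=\Phi\Big(\tilde H-\tfrac i2\sum_kL_kL_k^\dagger\Big).
$$

Their adjoints give $\mathcal L(X\Phi^\dagger)=(\mathcal GX)\Phi^\dagger$. In Eq. (2), the sum is nilpotent with operator norm $O(1)$, and the exponent is $O(N)$. The binomial series therefore gives $\|\Phi^{-1}\|\le e^{CN}$. Thus $\mathcal G$ and $\mathcal L$ are similar, and

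$$
\|X(0)\|\le e^{CN},\qquad \langle\Phi,X\rangle={\rm tr}\,\rho,\qquad\|X\Phi^\dagger\|_1\le\|X\|. \tag{S1}
$$

Let $\Theta$ be the linear, product-reversing map that fixes each $\sigma_j^\pm$ and negates each $\sigma_j^z$. It exchanges $H$ and $\tilde H$. Directly from Eq. (4),

$$
\mathcal G^\dagger=\Theta\mathcal G\Theta,\qquad {\rm Re}\langle X,\mathcal GX\rangle=-\tfrac12\sum_k\|[L_k,X]\|^2. \tag{S2}
$$

In particular $\mathcal G\Phi=\mathcal G^\dagger\Phi=0$, so $\Phi^\perp$ is invariant.

### B. Reduction to symmetric operators in case II

Suppose an operator $O$ is odd under exchanging spins 1 and 2. It then only connects their singlet $|s\rangle$ to their triplet. Rewrite their jump operators as $(\sigma_1^-\pm\sigma_2^-)/\sqrt2$.

The even combination contributes no jump term on $O$. The odd one is $|s\rangle\langle{\uparrow\uparrow}|-|{\downarrow\downarrow}\rangle\langle s|$, and only its cross terms contribute. It has the same jump term as

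$$
L_0=\sqrt2\,|s\rangle\langle{\uparrow\uparrow}|-2^{-1/2}|{\downarrow\downarrow}\rangle\langle s|.
$$

Let $P_0$ project on the middle triplet state. Then $\sigma_1^+\sigma_1^-+\sigma_2^+\sigma_2^-=L_0^\dagger L_0+P_0+|s\rangle\langle s|/2$, so

$$
(\mathcal D[\sigma_1^-]+\mathcal D[\sigma_2^-])O=(\mathcal D[L_0]+\mathcal D[P_0]-\tfrac14)O.
$$

On odd operators, $\mathcal L+\gamma/4$ thus coincides with a Lindbladian, whose evolution contracts the trace norm. Every permutation is a product of fewer than $N$ transpositions. Hence $\rho(t)$ is within $2Ne^{-\gamma t/4}$ of its permutation average.

In case II we therefore restrict $X$ to permutation-invariant operators. In case I we make no restriction.

### C. Site operators

On each site, use the orthonormal operator basis

$$
|0\rangle=1/\sqrt2,\qquad|1\rangle=\sigma^-,\qquad|z\rangle=\sigma^z/\sqrt2,\qquad|+\rangle=\sigma^+.
$$

Let $a_\alpha X$ be the $N$-tuple whose $j$th entry is $\langle\alpha|_jX$, a vector on the other $N-1$ sites. On tuples, $g$ multiplies entry $j$ by $g_j$. Then

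$$
a_\alpha^\dagger ga_\beta=\sum_jg_j|\alpha\rangle\langle\beta|_j,\qquad \|a_\alpha X\|\le\sqrt N\|X\|.
$$

Put $N_\alpha=a_\alpha^\dagger a_\alpha$ and $\hat m=(N_1-N_+)/N$, and note that $\Theta=(-1)^{N_z}$. In this subsection $w$ means $w(\hat m)$, with only the sites present being counted. We claim that

$$
\mathcal G=-\gamma(N_z+N_+)-i\big[w\mathsf F+(w+i\gamma)\mathsf F^\dagger+a_z^\dagger g(a_1-a_+)+(a_1-a_+)^\dagger ga_z\big]+\Gamma\mathsf{RQ}, \tag{S3}
$$

$$
\mathsf F=a_z^\dagger a_0,\qquad \mathsf Q=a_1^\dagger a_z-a_z^\dagger a_+,\qquad \mathsf R=(a_0-a_z)^\dagger a_1+a_+^\dagger(a_0+a_z).
$$

Indeed, Pauli algebra gives

$$
\{S_z,X\}=(\mathsf F+\mathsf F^\dagger)X,\quad [S_z,X]=-N\hat mX,\quad [S_-,X]=\sqrt2\,\mathsf QX,\quad XS_+=\mathsf RX/\sqrt2.
$$

The transverse fields give the terms containing $g$. Local decay gives $-\gamma(N_z+N_+)-\gamma(\mathsf F-\mathsf F^\dagger)/2$. In case II, $X$ commutes with the total-spin Casimir, so collective decay gives

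$$
\Gamma\big([S_-,X]S_++\tfrac12[S_z^2,X]-\tfrac12\{S_z,X\}\big).
$$

Using $[S_z^2,X]=\{S_z,[S_z,X]\}$ and adding these terms proves (S3).

Define

$$
D=wa_0+ga_1,\qquad \nabla X=(a_zX,\,a_+X,\,DX).
$$

Call $\psi$ *dark* if $a_z\psi=a_+\psi=0$. Then $\mathcal G\psi=-ia_z^\dagger D\psi$, and (S2) gives

$$
\langle\psi,\mathcal GX\rangle=-i\langle D\psi,a_zX\rangle. \tag{S4}
$$

For a superoperator $\mathcal O$, let $\mathcal O^\circ$ act on entry $j$ of a tuple as $\mathcal O$ with site $j$ omitted, at unchanged $J$ and $\Gamma$. Write $[a,\mathcal G]=a\mathcal G-\mathcal G^\circ a$. Reading off the rows of (S3),

$$
\begin{aligned}
[a_0,\mathcal G]&=-i(w+i\gamma)a_z+\Gamma a_1\mathsf Q,\\
[a_1,\mathcal G]&=iJ_{\rm eff}(\mathsf F+\mathsf F^\dagger)^\circ a_1-iga_z+\Gamma\mathsf R^\circ a_z,\\
[a_z,\mathcal G]&=-\gamma a_z+iga_+-iD-\Gamma(\mathsf R^\circ a_++a_1\mathsf Q),\\
[a_+,\mathcal G]&=iga_z-\gamma a_+-iJ_{\rm eff}(\mathsf F+\mathsf F^\dagger)^\circ a_++\Gamma(a_0+a_z)\mathsf Q.
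\end{aligned} \tag{S5}
$$

We also have

$$
N[\hat m,\mathcal G]=-i(Y-Y^\dagger),\qquad Y=(a_1+a_+)^\dagger ga_z. \tag{S6}
$$

It follows that $[D,\mathcal G]=w[a_0,\mathcal G]+g[a_1,\mathcal G]+iJ_{\rm eff}a_0(Y-Y^\dagger)$. Since $(\mathsf F^\circ-a_0a_z^\dagger)wa_0=0$, this becomes

$$
\begin{aligned}
[D,\mathcal G]={}&-i[w(w+i\gamma)+g^2]a_z+\Gamma(wa_1\mathsf Q+g\mathsf R^\circ a_z)\\
&+iJ_{\rm eff}\Big\{[a_0(a_1+a_+)^\dagger g+ga_1a_0^\dagger]a_z-a_0a_z^\dagger ga_++(\mathsf F^\circ-a_0a_z^\dagger)D\Big\}.
\end{aligned} \tag{S7}
$$

After expanding $\mathsf Q$, every term in the commutators of $a_z$, $a_+$ and $D$ ends in one of these three operators. Because $J_{\rm eff}$ and $\Gamma$ are $O(1/N)$, we obtain the exact identity

$$
\nabla\mathcal G=(\mathcal G^\circ+\mathcal M)\nabla,\qquad \|\mathcal M\|_{\rm op}\le C,\qquad \mathcal M_{zD}=-i, \tag{S8}
$$

where $\mathcal M$ is a $3\times3$ matrix of operators on tuples.

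## II. Relaxation bound at finite $N$

### A. A decreasing norm

Define a Hilbert norm by

$$
|||X|||^2=\|X\|^2+\varepsilon\langle\nabla X,B\nabla X\rangle,\qquad B=\begin{pmatrix}\Omega&0&i\\0&1&0\\-i&0&2/\Omega\end{pmatrix}>0.
$$

The matrix $B$ commutes with $\mathcal G^\circ$, so (S2) for $N-1$ spins gives ${\rm Re}\langle\nabla X,B\mathcal G^\circ\nabla X\rangle\le0$.

The $DD$ entry of $B\mathcal M$ is $-1+O(1/\Omega)$, and all entries are bounded. For a large fixed $\Omega$, Young's inequality gives

$$
{\rm Re}\langle\nabla X,B\mathcal M\nabla X\rangle\le-\tfrac12\|DX\|^2+C(\|a_zX\|^2+\|a_+X\|^2).
$$

Also ${\rm Re}\langle X,\mathcal GX\rangle\le-\gamma(\|a_zX\|^2+\|a_+X\|^2)$ by (S2). For a small fixed $\varepsilon$, the new inner product therefore satisfies

$$
{\rm Re}\langle\!\langle X,\mathcal GX\rangle\!\rangle\le-c\|\nabla X\|^2,\qquad |||X|||^2\asymp\|X\|^2+\|\nabla X\|^2. \tag{S9}
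$$

### B. Comparison with the chain

Label dark basis vectors by the set $A$ of sites in state $|1\rangle$. Equation (2) says that

$$
g_j\Phi(A\cup j)=-w(|A|/N)\,\Phi(A)\qquad(j\notin A).
$$

Let $\pi(A)=|\Phi(A)|^2$, and write the dark part of $X$ as $F(A)\Phi(A)$. Since $D$ preserves $N_z+N_+$,

$$
\|DX\|^2\ge\|D(F\Phi)\|^2=\sum_A\pi(A)\sum_{j\in A}g_j^2|F(A)-F(A\setminus j)|^2. \tag{S10}
$$

If $F$ depends only on $|A|$, the right side is $\mathcal E(F)$.

A subscript $M$ on expectations will denote conditioning on $|A|=M$. This conditional law is proportional to $\prod_{j\in A}g_j^{-2}$. Its generating polynomial is a rescaled elementary symmetric polynomial, which is real stable and hence strongly log-concave.

We use Theorem 1.1 of Ref. [13]. For a strongly log-concave law on $M$-element sets, consider the walk that deletes a uniformly chosen element and then resamples the set, conditioned on containing the remaining elements. The theorem states that its spectral gap is at least $1/M$.

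The Dirichlet form of this walk is the mean conditional variance of $F(A)$ given $A\setminus j$. A variance is at most the mean squared deviation from any constant, so

$$
{\rm Var}_MF\le\mathbb E_M\sum_{j\in A}|F(A)-F(A\setminus j)|^2. \tag{S11}
$$

Put $\bar F(M)=\mathbb E_MF$ and $G(A)=\sum_{j\in A}g_j^2$. The relation $g_j^2\pi(A\cup j)=b_{|A|}\pi(A)$ gives

$$
\omega_M=p_{M+1}\mathbb E_{M+1}G\asymp(M+1)p_{M+1}, \tag{S12}
$$

$$
\omega_M\partial\bar F(M)=\sum_{|A|=M+1}\pi(A)\sum_{j\in A}g_j^2[F(A)-F(A\setminus j)]-p_{M+1}{\rm Cov}_{M+1}(F,G).
$$

The weights in the double sum add to $\omega_M$, and ${\rm Var}_{M+1}G\le C(M+1)$ by (S11). Applying Cauchy–Schwarz to both terms and using (S10)–(S12) yields

$$
\|X-\bar F\Phi\|^2+\mathcal E(\bar F)\le C\|\nabla X\|^2. \tag{S13}
$$

If $X\perp\Phi$, then $\bar F$ has mean zero, so

$$
\min(\nu_1,1)\,|||X|||^2\le C\|\nabla X\|^2. \tag{S14}
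$$

Apply (S9) and (S14) to $X(t)-\Phi$. With (S1), the bound $\|\nabla X\|\le C\sqrt N\|X\|$, and Sec. I B, this proves Eq. (6).

## III. The chain in the thermodynamic limit

### A. Weights and relaxation within a well

We have $p_M\propto e_M(g_1^{-2},\dots,g_N^{-2})\prod_{k<M}b_k$, where $e_M$ is the elementary symmetric polynomial. It equals $\theta^{-M}\prod_j(1+\theta/g_j^2)$ times the probability that independent Bernoulli variables with means $q_j$ sum to $M$. The local central limit theorem and the trapezoidal rule give

$$
p_M=Z_N^{-1}\,(b\Sigma)^{-1/2}e^{-Nf_N(m)}[1+o(1)],\qquad m=M/N, \tag{S15}
$$

uniformly on compact subsets of $(0,1)$. On such subsets $f_N\to f$ with all derivatives, and

$$
f'=\log(\theta/b),\qquad f''=1/\Sigma-b'/b. \tag{S16}
$$

By (S12), $p_{M+1}/p_M\asymp(N-M)/(M+1)$, so the weights decay geometrically near both endpoints. Also $\omega_M\ge cN\min(p_M,p_{M+1})$.

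Suppose all stationary points are nondegenerate. Along a monotone stretch of $f_N$ leading away from a minimum $M_0$, we then have $p_{M'}\le Cp_Me^{-c(M'-M)^2/N}$ whenever $M'$ lies beyond $M$. The discrete Hardy inequality [14] on that stretch reads

$$
\sum_{M>M_0}p_M|\chi(M)-\chi(M_0)|^2\le4\,\mathcal E(\chi)\sup_M\Big(\sum_{M'\ge M}p_{M'}\Big)\Big(\sum_{M_0\le M'<M}\omega_{M'}^{-1}\Big),
$$

and likewise to the left. The two factors are at most $C\sqrt Np_M$ and $C/(\sqrt Np_M)$. Hence

$$
\chi\text{ is within }C\,\mathcal E(\chi)^{1/2}\text{ in }L^2(p)\text{ of a function constant on each well.} \tag{S17}
$$

For a single well, this gives $\nu_1\ge c$.

### B. The bottleneck

The variance of $\chi$ is a quadratic form in $\sqrt{\omega_M}\,\partial\chi(M)$, with the positive symmetric matrix

$$
T_{MM'}=\frac{P(\le M)\,P(>M')}{\sqrt{\omega_M\omega_{M'}}}\qquad(M\le M'),
$$

where $P$ denotes probability under $p$. Its eigenvalues are therefore $1/\nu_k$. In both regimes of the main text we compute $\nu_1$ and show that, for every $\delta>0$,

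$$
\nu_1\to0,\qquad \nu_1{\rm tr}\,T=O(1),\qquad \nu_1\sum_{|M/N-m_*|>\delta}\frac{N}{N-M}T_{MM}\to0. \tag{S18}
$$

We use the fact that $1/\nu_1$ exceeds the top eigenvalue of a diagonal block of $T$ by at most the trace of the complementary block.

*Two wells.* In a small fixed window around $m_*$,

$$
T_{MM'}=[1+o(1)]\,P_-P_+/\sqrt{\omega_M\omega_{M'}}.
$$

This block is asymptotically of rank one, with exponentially large trace. Outside the two minima, $T_{MM}\le CN$. Between them, $T_{MM}\le C(N+P_-P_+/p_M)$. By (S15), the contribution from outside the window is exponentially smaller than that of the block. This proves (S18), and gives

$$
\nu_1=[1+o(1)]\;N(1-m_*)b(m_*)\,\frac{P_-^{-1}+P_+^{-1}}{\sum_{\rm window}p_M^{-1}}.
$$

Evaluating the three sums by Laplace's method,

$$
\nu_1=[1+o(1)]\,\frac{(1-m_*)\,b(m_*)|f''(m_*)|}{2\pi}\sum_\pm\left|\frac{(b\Sigma f'')(m_\pm)}{(b\Sigma f'')(m_*)}\right|^{1/2}e^{-N\Delta_\pm}. \tag{S19}
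$$

*Degenerate root, uniform fields.* Now $f$ has one minimum, and $N(f_N-f)$ converges to a smooth function. Put $L=N(N|f^{(n)}(m_*)|)^{-1/n}$ and $x=(M-Nm_*)/L$. For $n=3$ we take $f'''(m_*)>0$, the other sign being its mirror image.

By (S15), $N(1-m_*)b(m_*)T_{MM'}/L$ converges locally uniformly to

$$
e^{[U(x)+U(x')]/2}\;\Xi(x)\int_{x'}^\infty e^{-U}\qquad(x\le x').
$$

Here $\Xi=1$ for $n=3$, and $\Xi(x)=\int_{-\infty}^xe^{-U}\big/\int_{-\infty}^\infty e^{-U}$ for $n=4$. This kernel is the Green function of $-\partial_x^2+U'^2/4+U''/2$.

It remains to bound the tails. On compact sets, $|f'|$ is comparable to the modulus of a cubic. Hence $f(m')-f(m)\ge c|m'-m||f'(m)|$ when $m'$ lies beyond $m$, as seen from the minimum. Summing geometric series, and using (S12) near the endpoints,

$$
T_{MM}\le C\min\big\{1,\;N^{-1}(1+|f'(M/N)|^{-1})\big\}.
$$

The last sum in (S18) is therefore $O(\log N)$. The trace over $|x|>x_0$ is at most $Cx_0^{2-n}L^2/N+O(\log N)$. Letting $N\to\infty$ and then $x_0\to\infty$ proves (S18), together with

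$$
\nu_1=[1+o(1)]\,\epsilon_n(1-m_*)\,b(m_*)\,N/L^2. \tag{S20}
$$

## IV. From the chain to the quantum generator

In this section $w,b,b',q,\Sigma$ take their limiting values at $m_*$. In particular, $q=b/(b+g^2)$.

Assume (S18). Let $\chi$ be a real normalized eigenfunction of the chain with eigenvalue $0<\nu=O(\nu_1)$, and put $\psi=\chi\Phi$. We prove that, uniformly in $X$,

$$
\big|\langle\psi,\mathcal GX\rangle+\zeta\nu\langle\psi,X\rangle\big|\le\sqrt\nu\,\big[o(1)\|\nabla X\|+C\|\nabla\mathcal GX\|\big]. \tag{S21}
$$

The method is to pair (S8) with a decaying approximate solution of its adjoint equation.

### A. A vector concentrated at the bottleneck

The vector $\eta_M=\sqrt{\omega_M/\nu}\,\partial\chi(M)$ is a unit eigenvector of $T$, so $\eta_M^2\le\nu T_{MM}$. By (S18), it concentrates at $m_*$, even with the weight $N/(N-M)$.

It also varies slowly. With $\partial\chi(N)=0$,

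$$
\sum_{M<N}\omega_M|\partial\chi(M+1)-\partial\chi(M)|^2=o(\nu). \tag{S22}
$$

Outside a $\delta$-window this follows from concentration and (S12). Inside, use the eigenvalue equation

$$
\omega_{M+1}\partial\chi(M+1)=\omega_M\partial\chi(M)-\nu p_{M+1}\chi(M+1).
$$

There $\omega_M/\omega_{M+1}=1+O(\delta)+o(1)$ by (S15). The window contributes $[O(\delta^2)+o(1)]\nu+O(\nu^2/N)$, and $\delta$ is arbitrary.

Define

$$
\xi_0=-\sqrt{N/\nu}\;w(\hat m)\,(\partial\chi)\,\Phi,\qquad \xi_t=e^{t\mathcal G^\dagger}\xi_0,
$$

so that $a_0\xi_0=\sqrt{N/\nu}\,D\psi$. Uniformly on bounded time intervals,

$$
\|\xi_t\|\le C,\qquad\|\nabla\xi_t\|=o(\sqrt N),\qquad\|(\hat m-m_*)\xi_t\|=o(1). \tag{S23}
$$

At $t=0$ these follow from concentration and (S22). The first two persist by (S2) and (S9), because $\Theta$ preserves $\|X\|$ and $\|\nabla X\|$. For the third, note that

$$
\|Y\xi_t\|\le C\sqrt N\|a_z\xi_t\|=o(N),\qquad \|Y^\dagger\xi_t\|^2\le\|Y\xi_t\|^2+CN,
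$$

since $[Y,Y^\dagger]$ is a sum of one-site terms. Equation (S6) and Duhamel's formula then give the claim.

Next we count the sites that deviate from a product state, as in Pickl's method [15]. Let

$$
|\varphi\rangle_j=\sqrt{1-q_j}\,\big(|0\rangle-(w/g_j)|1\rangle\big),\qquad Q_j=1-|\varphi\rangle\langle\varphi|_j.
$$

The bras annihilating $|\varphi\rangle_j$ are spanned by $\langle z|$, $\langle+|$ and $w\langle0|+g_j\langle1|$. Thus (S23) implies $\sum_j\|Q_j\xi_t\|^2=o(N)$. For uniformly bounded one-site maps $o_j$, it follows that

$$
a_\alpha\xi_t=\frac{\varphi_\alpha}{\varphi_0}a_0\xi_t+o(\sqrt N),\qquad \frac1N\sum_j\big(o_j-\langle\varphi|o_j|\varphi\rangle_j\big)\xi_t=o(1). \tag{S24}
$$

To check the second statement, expand its squared norm. Each term with $j\ne k$ is at most $CN^{-2}\|Q_j\xi_t\|$.

### B. The limiting linear system

For a continuous function $x(g)$, write $[x]=x(g)\,a_0\xi_t$. By (S23) and (S24), up to errors $o(\sqrt N)$,

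$$
\frac{a_\alpha a_\beta^\dagger}N[x]=\Big[\frac{\varphi_\alpha}{\varphi_0}\langle\varphi_\beta^*x\varphi_0\rangle_g\Big],\qquad \frac{(a_\alpha^\dagger a_\beta)^\circ}N[x]=\langle\varphi_\alpha^*\varphi_\beta\rangle_g[x],\qquad w(\hat m)[x]=w[x].
$$

Insert these rules into (S5) and (S7). Since $\varphi_z=\varphi_+=0$, every such product with an index $z$ or $+$ drops out. The result is

$$
\mathcal M^\dagger\big(-i[v],-[y],[x]\big)=\big(-i[\dot v],-[\dot y],[\dot x]\big)+o(\sqrt N),
$$

where

$$
\dot x=v,\qquad\dot v=-(\gamma+\bar\Gamma m_*)v-g_ey-Wx,\qquad\dot y=g_e^*v-\gamma y, \tag{S25}
$$

$$
Wx=(b+g^2)x-b'\langle(1-q)x\rangle_g.
$$

In case I, this form of $W$ follows from $w+i\gamma=w^*$, $g\varphi_1=-w\varphi_0$ and $b'=-\bar J(w+w^*)$. In case II, $q=m_*$ and the entry $i\mathcal M_{Dz}$ reduces to the number

$$
w(w+i\gamma)+g^2+i\bar\Gamma w(2q-1)+NJ_{\rm eff}(1-q)(w+w^*).
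$$

This equals $b+g^2-b'(1-q)$, because $w^*=w+i\gamma+i\bar\Gamma q$.

We now find the decaying solutions of (S25) in $C([g_-,g_+])^3$. Its generator is a multiplication operator plus a rank-one term. The multiplication part has characteristic polynomial $(s+\gamma)/\Lambda_s$.

For ${\rm Re}\,s\ge0$, the imaginary part of $sK(s)$ has the same sign as that of $s$. For real $s\ge0$, $sK(s)$ increases from $0$ to $\infty$. The multiplication part therefore has no spectrum in ${\rm Re}\,s\ge0$. The full spectrum there consists of eigenvalues solving Eq. (7), and by the same sign property these are real.

At $s=0$, the left side of Eq. (7) is $b'\Sigma/b=1-\Sigma f''\ge1$. There is thus exactly one root $\mu\ge0$. Its eigenspace is spanned by

$$
(x,v,y)=\Big(1,\ \mu,\ \frac{\mu g_e^*}{\mu+\gamma}\Big)\Lambda_\mu.
$$

The operator $W$ is symmetric for the weight $1-q$, and $W\Lambda_\mu=-\mu K(\mu)\Lambda_\mu$. Consequently,

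$$
\ell=\Big\langle(1-q)\Lambda_\mu\Big(v+K(\mu)x-\frac{g_ey}{\mu+\gamma}\Big)\Big\rangle_g
$$

obeys $\dot\ell=\mu\ell$. It is positive on the eigenvector, so $\ker\ell$ is an invariant complement. On $\ker\ell$, the bounded generator has its spectrum in ${\rm Re}\,s<0$, and solutions decay exponentially.

We choose the initial value $(x,v,y)=(-\kappa q,1,0)$. It lies in $\ker\ell$ by the definition of $\kappa$ in Eq. (8).

Set $V_t=(-i[v],-[y],[x])$, so that $\|V_t\|\le C\sqrt Ne^{-ct}$. The first line of (S5), conjugated by $\Theta$, gives $a_0\dot\xi_t=\mathcal G^{\circ\dagger}a_0\xi_t+o(\sqrt N)$. Hence $\dot V_t=(\mathcal G^\circ+\mathcal M)^\dagger V_t+o(\sqrt N)$, and (S8) yields

$$
\frac d{dt}\langle V_t,\nabla X\rangle=\langle V_t,\nabla\mathcal GX\rangle+o(\sqrt N)\|\nabla X\|.
$$

Integrate over $[0,t_0]$, and let $t_0\to\infty$ after $N\to\infty$. Since $V_0=\sqrt{N/\nu}\,(-iD\psi,0,-\kappa qD\psi)$, Eq. (S4) gives

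$$
\big|\langle\psi,\mathcal GX\rangle+\kappa\langle qD\psi,DX\rangle\big|\le\sqrt\nu\,\big[o(1)\|\nabla X\|+C\|\nabla\mathcal GX\|\big]. \tag{S26}
$$

### C. Averaging over the fields

In the notation of Sec. II B, with $M=|A|$,

$$
\langle qD\psi,DX\rangle=\sum_A\pi(A)\,b_M\,\partial\chi(M)\sum_{j\notin A}q_j[F(A\cup j)-F(A)].
$$

Split $F=\bar F+F^\perp$. The part $\bar F$ contributes

$$
\sum_M\omega_M\,\bar q_M\,\partial\chi(M)\,\partial\bar F(M),\qquad \bar q_M=\frac1{N-M}\mathbb E_M\sum_{j\notin A}q_j.
$$

Equation (S24), at $t=0$ and with $o_j=q_j|0\rangle\langle0|_j$, gives $\sum_M\eta_M^2|\bar q_M-\Sigma/(1-m_*)|^2\to0$. By (S13) and the eigenvalue equation, this contribution is

$$
\frac{\Sigma}{1-m_*}\,\nu\langle\psi,X\rangle+o(\sqrt\nu)\|\nabla X\|.
$$

For $F^\perp$, sum by parts and use $g_j^2q_j=b(1-q_j)$ and $\mathbb E_MF^\perp=0$. The contribution becomes

$$
\sum_{A\neq\emptyset}\pi(A)F^\perp(A)\,\big[b_M\partial\chi(M)-b\,\partial\chi(M-1)\big]\sum_{j\in A}q_j.
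$$

By (S11), the last sum has conditional variance at most $M$. Cauchy–Schwarz bounds the expression by

$$
\|F^\perp\Phi\|\Big(\sum_{M\ge1}Mp_M\,|b_M\partial\chi(M)-b\,\partial\chi(M-1)|^2\Big)^{1/2}=o(\sqrt\nu)\|\nabla X\|.
$$

Here we used (S12), (S13), (S22) and the concentration of $\eta$. Inserting both contributions into (S26) proves (S21).

## V. The dissipative gap

### A. Proof of Eqs. (8), (9) and (12)

By (S9) and (S14), $\mathcal G$ is invertible on $\Phi^\perp$, and $X=\mathcal G^{-1}u$ obeys

$$
\|\nabla X\|\le C\nu_1^{-1/2}|||u|||.
$$

Fix a large $k_0$. Let $\Pi$ project onto the chain modes $\psi_k=\chi_k\Phi$ with $0<\nu_k\le k_0\nu_1$. By (S18), there are $O(k_0)$ of them. Equations (S13) and (S21) give, respectively,

$$
\nu_1|||(1-\Pi)X|||\le C(k_0^{-1/2}+\nu_1^{1/2})|||u|||,\qquad \zeta\nu_k\langle\psi_k,X\rangle=-\langle\psi_k,u\rangle+o(1)|||u|||.
$$

In the operator norm induced by $|||\cdot|||$, therefore,

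$$
-\zeta\nu_1\mathcal G^{-1}=\sum_{0<\nu_k\le k_0\nu_1}\frac{\nu_1}{\nu_k}|\psi_k\rangle\langle\psi_k|+O(k_0^{-1/2})+o(1). \tag{S27}
$$

The sum is self-adjoint for the norm $(\|\Pi X\|^2+|||(1-\Pi)X|||^2)^{1/2}$. Once $k_0\nu_1\le1$, this norm is equivalent to $|||X|||$ with constants independent of $k_0$ and $N$. The sum is nonnegative, has top eigenvalue $1$, and has trace bounded independently of $k_0$.

A perturbation of norm $\delta$ keeps the spectrum of a self-adjoint operator within $\delta$ of the original. It also preserves the number of eigenvalues in each connected component of that neighborhood. The trace bound makes the component containing $1$ have diameter $O(\delta)$. Letting $N\to\infty$ and then $k_0\to\infty$, we conclude:

1. $\mathcal G$ has an eigenvalue $-\lambda_1$ with $\lambda_1=[1+o(1)]\zeta\nu_1$.
2. Every nonzero eigenvalue $-\lambda$ with $|\lambda|=O(\nu_1)$ has ${\rm Re}\,\lambda\ge[1-o(1)]\zeta\nu_1$.

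We must still exclude slowly decaying modes that oscillate rapidly. Suppose $\mathcal GX=-\lambda X$, with $\|X\|=1$ and ${\rm Re}\,\lambda=O(\nu_1)$. Equation (S9) gives $\|\nabla X\|^2=O(\nu_1)$, so the dark part of $X$ has norm $1-o(1)$. Using that part as $\psi$ in (S4) gives $|\lambda|\le C\|\nabla X\|^2=O(\nu_1)$. Statement 2 thus covers all such modes, which proves Eq. (8).

For $\mu>0$, we have $\mu qK(\mu)\Lambda_\mu=q-b\Lambda_\mu$. With Eq. (7) and (S16), this gives

$$
\kappa=\frac{\mu}{b'\Sigma-b},\qquad \zeta=\frac{\mu}{(1-m_*)\,b\,|f''(m_*)|}.
$$

Multiplying (S19) by $\zeta$ gives Eq. (9).

At a degenerate root with uniform fields, $\mu=0$, $\zeta=1/K(0)$ and $(1-m_*)b=g^2m_*$. Equation (S20) then gives Eq. (12).

### B. Proof of Eqs. (10) and (11)

In the bistable case, let $X_1$ be a normalized eigenvector for $-\lambda_1$. It is orthogonal to $\Phi$ and has $\|\nabla X_1\|^2=O(\nu_1)$. By (S13) and (S17), it lies within $O(\sqrt{\nu_1})$ of ${\rm span}\{\Phi_-,\Phi_+\}$. After a choice of phase, this is Eq. (11).

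By (S2), $\mathcal G^\dagger\Theta X_1=-\lambda_1\Theta X_1$. Since $\Theta\Phi_\pm=\Phi_\pm$, we have $\langle\Theta X_1,X_1\rangle\to1$. Evaluating $\langle\Theta X_1,\mathcal GX_1\rangle$ in two ways shows that $\lambda_1$ is real.

The subspace $\{\Phi,\Theta X_1\}^\perp$ is invariant and complementary to ${\rm span}\{\Phi,X_1\}$. By Eq. (11), any $X$ in it has a projection of norm $o(1)\|X\|$ on ${\rm span}\{\Phi_-,\Phi_+\}$. Equations (S13) and (S17) then give $\|X\|\le C\|\nabla X\|$, and (S9) gives

$$
|||e^{t\mathcal G}X|||\le e^{-ct}|||X|||.
$$

Thus $\lambda_1=\Gamma_{\rm diss}$ is simple, and all remaining nonzero eigenvalues have real part at most $-c$. Together with (S1) and Sec. I B, this proves Eq. (10), with

$$
\mathcal A=\frac{\langle\Theta X_1,\rho(0)(\Phi^\dagger)^{-1}\rangle}{\langle\Theta X_1,X_1\rangle}.
$$

## References

[1] M. Marcuzzi, E. Levi, S. Diehl, J. P. Garrahan, and I. Lesanovsky, Phys. Rev. Lett. **113**, 210401 (2014).

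[2] D. Roberts and A. A. Clerk, Phys. Rev. Lett. **131**, 190403 (2023); arXiv:2307.06946.

[3] D. Roberts, A. Lingenfelter, and A. A. Clerk, PRX Quantum **2**, 020336 (2021).

[4] D. D. Noachtar and A. A. Clerk, arXiv:2606.07736, Conjecture 1.

[5] L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen, and A. McDonald, arXiv:2507.18714.

[6] K. Ptaszyński, M. Chudak, and M. Esposito, arXiv:2604.15091; M. Chudak, M. Esposito, and K. Ptaszyński, arXiv:2610.21684.

[7] V. Yu. Mylnikov, S. O. Potashin, M. S. Ukhtary, and G. S. Sokolovskii, arXiv:2511.13308.

[8] K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. **14**, 063014 (2012).

[9] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[10] D. Fang, J. Lu, and Y. Tong, Phys. Rev. Lett. **134**, 140405 (2025).

[11] B. Li and J. Lu, arXiv:2406.09115; arXiv:2505.12187.

[12] H. A. Kramers, Physica **7**, 284 (1940); J. S. Langer, Ann. Phys. **54**, 258 (1969). For rigorous results on the classical kinetic equation, see F. Hérau, M. Hitrik, and J. Sjöstrand, J. Inst. Math. Jussieu **10**, 567 (2011).

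[13] N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, Ann. of Math. **199**, 259 (2024).

[14] L. Miclo, Markov Process. Related Fields **5**, 319 (1999).

[15] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
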